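\documentclass[a4paper]{amsart}

\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[totalwidth=17cm,totalheight=22cm]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}[prop]{Definition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}

\newcommand{\HSt}{\widetilde{HS}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Gram matrices and critical points of the generalized volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Luo and Schlenker on the critical
points of the volume over the angle structures of a closed triangulated
3-manifold. Linear algebra on the Gram matrix of a simplex replaces the case
analysis of triangles and tetrahedra. The totally geodesic surfaces come from a
fixed point of an involution of $H^3$, with no global de Sitter geometry.

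For critical points of Euclidean type the volume is $\pi^2$ times the Euler
characteristic of a normal surface. This corrects a factor $2$ in the original
statement; an example on $\R P^3$ shows that the correction is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Casson-Rivin program for closed manifolds}

The method of Casson and Rivin looks for a hyperbolic metric on an ideally
triangulated 3-manifold by taking the dihedral angles as unknowns and maximizing
the volume. Luo \cite{luo-ajm} adapted it to closed manifolds, where the angles
of a simplex need not come from any of the three classical geometries. Luo and
Schlenker \cite{ls} then showed that the critical points still have a geometric
meaning, once hyperbolic space is extended by de Sitter space. Our purpose is to
give a simpler proof of their theorem.

\subsection{Angle structures on triangulated $3$-manifolds}

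Throughout, $M$ is a closed connected 3-manifold. Its triangulation $T$ consists
of finitely many tetrahedra, called simplices, whose faces are paired by affine
maps. We number the vertices of a simplex from $1$ to $4$, and when the letters
$i,j,k,l$ occur together they denote these four numbers in some order.

\begin{defi}
An \emph{angle system} on a simplex $s$ gives each edge $ij$ an angle
$\alpha_{ij}\in(0,\pi)$, so that for every $i$ there is a spherical triangle,
the \emph{vertex triangle}, with angles $\alpha_{ij},\alpha_{ik},\alpha_{il}$.
An \emph{angle structure} on $T$ is a choice of an angle system on each simplex,
with total angle $2\pi$ around every edge of $T$.
\end{defi}

The angle systems form an open convex polytope $AS(s)\subset\R^6$, and we write
$AS(T)$ for the set of angle structures. An angle system has edge lengths
(\S\ref{ssc:lengths}) and a volume (\S\ref{ssc:schlafli}). Summing the volumes
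over the simplices gives a $C^1$ function $V:AS(T)\to\R$.

\subsection{The main result}

HS-structures are recalled in section 2, and flipped Euclidean simplices in
\S\ref{ssc:lengths}.

\begin{thm}[Luo and Schlenker] \label{tm:main}
A critical point $\theta\in AS(T)$ of $V$ is of one of the following kinds.
\begin{enumerate}
\item The simplices are spherical, and they glue isometrically to a spherical
metric on $M$.
\item The simplices are realized in $\HSt^3$, and they glue to an HS-structure
on $M$. If its de Sitter part is non-empty, that part contains a totally
geodesic space-like sphere or projective plane which is a normal surface in $T$.
\item Every simplex is Euclidean or flipped Euclidean, and
$$ V(\theta)=\pi^2\chi(\Sigma) $$
for a normal surface $\Sigma$ whose components are spheres or projective planes.
This surface is non-empty, and $V(\theta)>0$, exactly when some simplex is flipped.
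\end{enumerate}
\end{thm}

This is \cite[Theorem 1.3]{ls} with one correction. In case (3) it is stated
there that $V(\theta)$ is a non-negative integer multiple of $2\pi^2$. Our formula
gives this for $2V(\theta)$ in all cases. It gives it for $V(\theta)$ exactly when
$\Sigma$ has an even number of projective planes, for instance when $M$ contains
none. For the volume as defined in \cite{luo-ajm,ls} the unrestricted claim is
false: \S\ref{ssc:example} describes a critical point of the third kind with
$V(\theta)=\pi^2$. The discrepancy comes from \cite[Lemma 5.5]{ls}, where the
factor $1/2$ of the Schl\"afli formula is dropped; compare
\cite[Remark 6.2]{luo-ajm}.

\subsection{Relation to earlier work}

The proof in \cite{ls} sorts triangles into five types. Using a trigonometric
identity from \cite{luo-ajm}, it then sorts simplices into seven types, and
interprets each of them. In case (2) it appeals to the geodesic completeness of
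the de Sitter part and to the classification of complete de Sitter manifolds.
Case (3) has a separate argument. Here we use neither the classifications nor
completeness. Lemma \ref{lm:signs} attaches a sign to each vertex of a
non-spherical simplex, and Lemma \ref{lm:polygon} shows that the normal disk
separating the two signs has the angles of a spherical polygon. This polygon
gives both the topology of the surfaces in (2) and (3) and the volume in (3).
Beyond elementary geometry, the only result used is the classical Schl\"afli formula.

Several ingredients are borrowed. The first variation in Lemma \ref{lm:critical}
and the Gauss-Bonnet count in Lemma \ref{lm:gb} are from \cite[\S7]{luo-ajm} and
\cite[\S6]{ls}. Luo's sketch already applies this count in both non-spherical
cases, on the basis of the classification and of an angle inequality left as an
exercise. Recovering a simplex from its Gram matrix is classical
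\cite{milnor,luo-fenchel}; see Belletti and Yang \cite[\S3.1]{by} for vertices on
both sheets of the hyperboloid. Lemma \ref{lm:signs} refines the argument of
\cite[Lemma 3.4]{luo-cont}, and the passage to the limit in Lemma \ref{lm:volume}
is as in \cite[\S2.2]{luo-cont}.

\section{Extended hyperbolic structures}

Let $E$ be a real vector space with a symmetric bilinear form of signature
$(3,1)$. The extended hyperbolic space $HS^3$ is the projective space of $E$, and
its double cover $\HSt^3$ is the space of rays. The time-like lines
($\langle x,x\rangle<0$) form $H^3$, and the space-like lines form the de Sitter
part. An \emph{HS-structure} is an atlas with values in $HS^3$ and transition
maps in $PO(3,1)$. On an orientable manifold these maps can be taken in the
orientation-preserving subgroup $PSL(2,\C)$.

The time-like vectors form two opposite convex cones, and two of them lie in the
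same cone if and only if their product is negative. If $L$ is a time-like line,
then $L^\perp$ separates the two cones, and it defines a totally geodesic
space-like plane in the de Sitter part.

\section{Three-dimensional simplices}

In this section we fix a simplex $s$ and an angle system $\alpha\in AS(s)$.

\subsection{Edge lengths} \label{ssc:lengths}

Lengths are defined by applying the cosine law twice. Put
$$ \Phi(a;b,c)=\frac{\cos a+\cos b\cos c}{\sin b\sin c}~,\qquad
f(t)=\begin{cases}\cosh t & t\leq 0,\\ \cos t & 0\leq t\leq\pi,\\
-\cosh(t-\pi) & t\geq\pi,\end{cases} $$
so that $f$ is a decreasing homeomorphism of $\R$. The angle
$\beta^i_{jk}\in(0,\pi)$ of the face $ijk$ at $i$ is a side length of the vertex
triangle. This angle and the \emph{length} $\lambda_{ij}\in\R$ of the edge $ij$
are given by
$$ \cos\beta^i_{jk}=\Phi(\alpha_{il};\alpha_{ij},\alpha_{ik})~,\qquad
f(\lambda_{ij})=\Phi(\beta^k_{ij};\beta^i_{jk},\beta^j_{ik})~. $$
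Lemma \ref{lm:gram} will show that $\lambda_{ij}$ does not depend on $k$. The
complex length $l_{ij}$ of \cite{ls} carries the same information:
$\cosh l_{ij}=f(\lambda_{ij})$ and
$\lambda_{ij}=\mathrm{Re}\,l_{ij}+\mathrm{Im}\,l_{ij}$.

The simplex is \emph{Euclidean} if all its lengths are $0$. It is \emph{flipped
Euclidean} if its vertices split into two non-empty sets, with length $\pi$ on
the edges between the sets and $0$ on the others. This includes the doubly
flipped Euclidean simplices of \cite{ls}.

\subsection{The Gram matrix}

Let $G$ be the symmetric $4\times4$ matrix with $g_{ii}=1$ and
$g_{kl}=-\cos\alpha_{ij}$, and let $c_{ij}$ be its cofactors. Removing row $i$
and column $i$ leaves the Gram matrix of the inward unit normals of the vertex
triangle at $i$. Therefore
\begin{equation} \label{eq:pd}
\text{every principal $3\times3$ submatrix of $G$ is positive definite.}
\end{equation}
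In particular $c_{ii}>0$, three eigenvalues of $G$ are positive, and the
remaining one has the sign of $\det G$. We set $q_{ij}=c_{ij}/\sqrt{c_{ii}c_{jj}}$.

\begin{lemma} \label{lm:gram}
For every edge $ij$ we have $f(\lambda_{ij})=q_{ij}$, and $1-q_{ij}^2$ has the
same sign ($+$, $0$ or $-$) as $\det G$.
\end{lemma}

\begin{proof}
We compute in the face $\{i,j,k\}=\{1,2,3\}$. Clearing the last column of $G$ by
means of its last row shows that $c_{ii},c_{jj},c_{ij}$ are also the cofactors of
$H=(g_{ab}-g_{a4}g_{b4})_{1\leq a,b\leq 3}$. The entries of $H$ are
$$ h_{jj}=\sin^2\alpha_{ik}~,\qquad
h_{jk}=-\cos\alpha_{i4}-\cos\alpha_{ij}\cos\alpha_{ik}~. $$
Divide the $a$-th row and column of $H$ by $\sqrt{h_{aa}}$, for each $a$. This
does not change the ratio $c_{ij}/\sqrt{c_{ii}c_{jj}}$. The new matrix has unit
diagonal and $(j,k)$ entry $-\cos\beta^i_{jk}$. Its $(i,i)$ cofactor is
$\sin^2\beta^i_{jk}$ and its $(i,j)$ cofactor is
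$\cos\beta^k_{ij}+\cos\beta^i_{jk}\cos\beta^j_{ik}$, which proves the first
claim. The second is Jacobi's identity for the minors of the adjugate,
$c_{ii}c_{jj}-c_{ij}^2=(1-g_{kl}^2)\det G$.
\end{proof}

\subsection{Signs of the vertices}

Call $x\in\R^4$ \emph{non-positive} if $x\neq0$ and $x^tGx\leq0$.

\begin{lemma} \label{lm:signs}
Suppose that $\det G\leq0$. Then non-positive vectors exist, and there is
$\eps\in\{\pm1\}^4$ such that the coordinates of each of them have signs $\eps$
or $-\eps$. Moreover $\eps_i\eps_jq_{ij}\geq1$ for all $i,j$.
\end{lemma}

\begin{proof}
By (\ref{eq:pd}), a non-positive vector has no zero coordinate. Let $x,y$ be
non-positive, and change the sign of $y$ if necessary so that $x^tGy\leq 0$.
Every point of the segment $[x,y]$ is then zero or non-positive. So either $x$
and $y$ are proportional, or the segment misses the coordinate hyperplanes. In
both cases their sign vectors are equal or opposite.

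The $j$-th column $x=(c_{ij})_i$ of the adjugate has $x_j>0$ and
$x^tGx=c_{jj}\det G\leq0$. Hence it is non-positive, and $c_{ij}$ has sign
$\eps_i\eps_j$. Finally $|q_{ij}|\geq1$ by Lemma \ref{lm:gram}.
\end{proof}

When $\det G\leq 0$, we call the edge $ij$ \emph{long} if $\eps_i\neq\eps_j$, or
equivalently if $\lambda_{ij}\geq\pi$. In barycentric coordinates on $s$, let
$$ D_s=\Big\{x\in s~\Big|~\sum\eps_ix_i=0\Big\}~. $$
If there is no long edge, $D_s$ is empty and we put $A(s)=0$. Otherwise $D_s$ is
a normal triangle or quadrilateral, with vertices at the midpoints of the long
edges, and we put
$$ A(s)=2\pi-\sum_{ij\text{ long}}(\pi-\alpha_{ij})~. $$

\subsection{A spherical polygon}

The next lemma is the main step. By changing one angle, at an edge which $D_s$
does not meet, we turn $G$ into the Gram matrix of four vectors of Euclidean
3-space. The device is familiar from the completion of partial positive
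semi-definite matrices.

\begin{lemma} \label{lm:polygon}
Suppose that $\det G\leq0$. There are unit vectors $m_1,\dots,m_4\in\R^3$, any
three of them independent, such that
$$ P=\{y\in S^2~|~m_i\cdot y\geq0\text{ for all }i\} $$
has area $A(s)$. This area is positive if $s$ has a long edge. If $\det G=0$, the
Gram matrix of the $m_i$ is $G$.
\end{lemma}

\begin{proof}
Number the vertices so that $\eps_3=\eps_4$. By (\ref{eq:pd}) there are bases
$(m_1,m_3,m_4)$ and $(m_2,m_3,m_4)$ of $\R^3$ whose Gram matrices are the
corresponding submatrices of $G$. Up to scale there is one relation
$\sum a_im_i=0$, and $a_1a_2\neq0$. Reflecting $m_2$ in the plane of $m_3,m_4$
changes the sign of $a_1a_2$, so we can take this sign to be $\eps_1\eps_2$. With
$\delta=g_{12}-m_1\cdot m_2$ we have
$$ x^tGx=\Big|\sum x_im_i\Big|^2+2\delta x_1x_2~. $$
Taking $x$ non-positive gives $\delta\eps_1\eps_2\leq0$. Taking $x=a$ then gives
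$a^tGa=2\delta a_1a_2\leq0$, so $a$ has signs $\pm\eps$ by Lemma \ref{lm:signs}.
As no $a_i$ vanishes, any three of the $m_i$ are independent. If $\det G=0$, then
$G$ is positive semi-definite, which forces $\delta=0$.

The map $y\mapsto(m_i\cdot y)_i$ is an isomorphism from $\R^3$ to the hyperplane
$\sum a_ix_i=0$. It takes the cone over $P$ to the cone over
$\{x\in s~|~\sum a_ix_i=0\}$. So $P$ is empty if there is no long edge. Otherwise
$P$ is a convex polygon with non-empty interior and with one vertex for each long
edge $ij$, where the sides with inward normals $m_k,m_l$ meet. Since the edge $34$
is not long, $m_k\cdot m_l=g_{kl}$, so the angle of $P$ at this vertex is
$\alpha_{ij}$. The area formula for spherical polygons now gives
$\mathrm{area}(P)=A(s)$.
\end{proof}

\subsection{Geometric realization} \label{ssc:real}

Suppose that $\det G\neq0$, and let $\kappa=\pm1$ be its sign. Let $E_s$ be the
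vector space with basis $n_1,\dots,n_4$ and bilinear form
$\langle n_i,n_j\rangle=g_{ij}$. It has signature $(4,0)$ if $\kappa=1$ and
$(3,1)$ if $\kappa=-1$. The dual basis has Gram matrix $G^{-1}=(c_{ij}/\det G)$.
Rescaling it by positive factors gives a basis $v_1,\dots,v_4$ with
\begin{equation} \label{eq:vertices}
\langle v_i,v_i\rangle=\kappa~,\qquad
\langle v_i,v_j\rangle=\kappa q_{ij}=\kappa f(\lambda_{ij})~.
\end{equation}
We identify $s$ affinely with the convex hull of the $v_i$. The cone over $s$ is
defined by the inequalities $\langle x,n_i\rangle\geq0$. Its rays therefore form
a simplex of $S^3$ or $\HSt^3$ with inward unit normals $n_i$ and dihedral angles
$\alpha_{ij}$.

If $\kappa=-1$, the $v_i$ are time-like, and $v_i,v_j$ lie in the same time cone
exactly when $\eps_i=\eps_j$. Thus a simplex with no long edge lies in the
hyperbolic part. If $s$ has a long edge, then for \emph{every} time-like line $L$
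the section $s\cap L^\perp$ is a normal disk of the same type as $D_s$.

\section{The generalized volume}

\subsection{The Schl\"afli formula} \label{ssc:schlafli}

For compact tetrahedra in curvature $\kappa=\pm1$, with edge lengths $r_{ij}$ and
dihedral angles $\alpha_{ij}$, the Schl\"afli formula \cite{milnor} reads
$2\,d\,\mathrm{vol}=\kappa\sum_{i<j} r_{ij}\,d\alpha_{ij}$. The generalized volume
of \cite{luo-ajm,ls} is, by definition, the $C^1$ function on $AS(s)$ which is
zero on Euclidean simplices and satisfies
\begin{equation} \label{eq:dV}
2\,dV=\sum_{i<j}\lambda_{ij}\,d\alpha_{ij}~.
\end{equation}
Its existence is presupposed by the statement of Theorem \ref{tm:main}; for
completeness we check it in \S\ref{ssc:exist}.

\subsection{Simplices of Euclidean type}

\begin{lemma} \label{lm:volume}
If $\det G=0$, then $s$ is Euclidean or flipped Euclidean, and
$V(\alpha)=\frac\pi2A(s)$.
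\end{lemma}

\begin{proof}
Lemmas \ref{lm:gram} and \ref{lm:signs} give $q_{ij}=\eps_i\eps_j$, which is the
first claim.

The spherical simplices form a connected subset of $AS(s)$, since the positive
definite matrices with unit diagonal form a convex set. By (\ref{eq:vertices})
their edge lengths are the $\lambda_{ij}$. So on this subset $V=\mathrm{vol}+c$
for a constant $c$, by the Schl\"afli formula.

Take the $m_i$ of Lemma \ref{lm:polygon}, and a unit vector $\nu\in\R^4$
orthogonal to $\R^3$. For small $t>0$, the vectors
$(\cos t)m_1+(\sin t)\nu,m_2,m_3,m_4$ are independent, so they are the inward
normals of a simplex $s_t\subset S^3$. As $t\to0$, the angles of $s_t$ tend to
$\alpha$. Outside the four great spheres $m_i^\perp$, the indicator function of
$s_t$ tends to that of the suspension of $P$ with poles $\pm\nu$. By dominated
convergence and the continuity of $V$,
$$ V(\alpha)-c=\lim_{t\to0}\mathrm{vol}(s_t)
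=2\pi^2\,\frac{\mathrm{area}(P)}{4\pi}=\frac\pi2A(s)~. $$
Applied to a Euclidean simplex, this shows that $c=0$.
\end{proof}

\section{Critical points}

We now prove Theorem \ref{tm:main}. Let $\theta\in AS(T)$ be a critical point of $V$.

\subsection{Gluing conditions}

\begin{lemma} \label{lm:critical}
All the occurrences of an edge of $T$ in the simplices have the same length. The
sign $\kappa\in\{1,0,-1\}$ of $\det G$ is the same for all simplices.
\end{lemma}

\begin{proof}
Add $t$ to the angle at one occurrence of the edge and subtract $t$ at another.
For small $|t|$ this stays in $AS(T)$, and by (\ref{eq:dV}) the derivative of
$2V$ at $t=0$ is the difference of the two lengths. Hence they are equal. By Lemma
\ref{lm:gram} any one length determines the sign of $\det G$, and $M$ is connected.
\end{proof}

\begin{lemma} \label{lm:glue}
The simplices of \S\ref{ssc:real} glue to a spherical metric on $M$ if
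$\kappa=1$, and to an HS-structure if $\kappa=-1$.
\end{lemma}

\begin{proof}
Suppose that the face $ijk$ of $s$ is paired with the face $i'j'k'$ of $s'$.
Define a linear map $\phi:E_s\to E_{s'}$ by sending the basis
$(v_i,v_j,v_k,n_l)$ to $(v'_{i'},v'_{j'},v'_{k'},-n'_{l'})$. By
(\ref{eq:vertices}) and Lemma \ref{lm:critical} these bases have the same Gram
matrix, so $\phi$ is an isometry. It extends the face pairing and puts the two
simplices on opposite sides of the face. This gives charts along the open faces.

Near an interior point of the edge $ij$, the cone over $s$ is the orthogonal
product of $\mathrm{span}(v_i,v_j)$ with a sector of angle $\alpha_{ij}$ in the
Euclidean plane $\mathrm{span}(n_k,n_l)$. As we go around the edge, the maps
$\phi$ lay these sectors side by side, with total angle $2\pi$. The two ends of
the edge are not exchanged, because $M$ is a manifold. So the composition of the
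maps $\phi$ around the edge is the identity, and we get charts along the open edge.

Near $v_i$, the cone over $s$ is the product of $\R v_i$ with the cone over the
vertex triangle in the Euclidean space $v_i^\perp$. By the previous paragraph,
these triangles glue to a spherical metric without singularities on the link of
each vertex of $T$. The link is a 2-sphere, so it is isometric to the round
sphere. Coning this isometry gives a chart at the vertex.
\end{proof}

If $\kappa=1$ we are in case (1). From now on $\kappa\leq0$.

\subsection{Normal spheres and projective planes}

By Lemma \ref{lm:critical}, being long is a property of the edges of $T$. A face
of $s$ has zero or two long edges, and in the second case $D_s$ meets it in the
segment joining their midpoints. So the disks $D_s$ fit together into a closed
embedded normal surface $\Sigma$, which is non-empty exactly when $T$ has a long edge.

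\begin{lemma} \label{lm:gb}
Each component $\Sigma_0$ of $\Sigma$ is a sphere or a projective plane, and
$\sum_{D_s\subset\Sigma_0}A(s)=2\pi\chi(\Sigma_0)$.
\end{lemma}

\begin{proof}
Let the disks divide $\Sigma_0$ into $N_0$ vertices, $N_1$ edges and $N_2$ faces.
There are $2N_1$ corners, and the angles $\alpha_{ij}$ at the corners around each
vertex add up to $2\pi$. The sum of the $A(s)$ is therefore
$2\pi N_2-2\pi N_1+2\pi N_0=2\pi\chi(\Sigma_0)$. It is positive by Lemma
\ref{lm:polygon}.
\end{proof}

If $\kappa=0$, Lemma \ref{lm:volume} shows that every simplex is Euclidean or
flipped Euclidean, the flipped ones being those with a long edge. It also gives
$$ V(\theta)=\frac\pi2\sum_sA(s)=\pi^2\chi(\Sigma)~, $$
so we are in case (3).

\subsection{Totally geodesic surfaces in HS-structures}

Finally let $\kappa=-1$, and suppose that the de Sitter part is non-empty. By
\S\ref{ssc:real} there is a long edge, so $\Sigma$ has a component $\Sigma_0$.
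Fix a simplex $s_0$ whose disk lies in $\Sigma_0$, and compose the maps $\phi$
along paths of adjacent disks. The composition around a vertex of $\Sigma_0$ is
the identity, so we obtain an action of $\pi_1(\Sigma_0)$ on $E_{s_0}$ by isometries.

This group has order at most $2$, by Lemma \ref{lm:gb}. It therefore fixes a point
in the hyperbolic space of time-like lines of $E_{s_0}$: take the midpoint of any
orbit. Transporting this point gives a time-like line $L_s\subset E_s$ for each
disk $D_s$ of $\Sigma_0$, with $\phi(L_s)=L_{s'}$ across each face met by $\Sigma_0$.

By \S\ref{ssc:real}, the section $s\cap L_s^\perp$ is a normal disk of the same
type as $D_s$. These sections agree along the faces, and there is at most one in
each simplex. They form an embedded normal surface homeomorphic to $\Sigma_0$. In
a chart around any of its points this surface is a plane $L^\perp$, so it is
totally geodesic, space-like, and contained in the de Sitter part. This is case
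(2), and Theorem \ref{tm:main} is proved. \qed

\section{Further remarks}

\subsection{A critical point of volume $\pi^2$} \label{ssc:example}

The coordinate hyperplanes cut $S^3$ into 16 simplices, indexed by
$\eps\in\{\pm1\}^4$. Their quotient by the antipodal map is a triangulation of
$\R P^3$ with 8 simplices. Let $m_1,\dots,m_4$ be the inward unit normals of a
regular Euclidean tetrahedron, so that $\sum m_i=0$, and let $\gamma=\arccos(1/3)$.
Give the simplex $\pm\eps$ the angles for which $G$ is the Gram matrix of the
$\eps_im_i$. This is an angle system, since any three of these vectors are independent.

We have $\alpha_{ij}=\gamma$ if $\eps_k=\eps_l$, and $\alpha_{ij}=\pi-\gamma$
otherwise. The angles around each edge are thus
$\gamma,\pi-\gamma,\gamma,\pi-\gamma$, and we have an angle structure $\theta$.
Since $G\eps=0$, we get $\det G=0$ and $q_{ij}=\eps_i\eps_j$. So the lengths agree
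around each edge, and $\theta$ is critical by (\ref{eq:dV}). Four simplices
contain a triangle of $\Sigma$ and three contain a quadrilateral. By Lemma
\ref{lm:volume},
$$ V(\theta)=\frac\pi2\big(4(3\gamma-\pi)+3(2\pi-4\gamma)\big)=\pi^2~. $$
As a check, tilting $m_1$ into $\R^4$ exhibits $\theta$ as a limit of geodesic
triangulations of the round $\R P^3$, whose volume is $\pi^2$.

\subsection{Existence of the generalized volume} \label{ssc:exist}

That the right side of (\ref{eq:dV}) is exact is due to Luo
\cite[Theorem 5.2]{luo-ajm}. Here is a verification along the lines of
\cite[Remark 6.2]{luo-ajm}. Where $\det G>0$, the form is $2\,d\,\mathrm{vol}$.
Where $\det G<0$, let $s'$ be the hyperbolic simplex with vertices $\eps_iv_i$,
with lengths $r_{ij}$ and angles $\alpha'_{ij}$. Its normals are the $\eps_in_i$,
so $d\alpha_{ij}=\eps_k\eps_l\,d\alpha'_{ij}$. Also $\lambda_{ij}=\pi+r_{ij}$ on
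the long edges and $\lambda_{ij}=-r_{ij}$ on the others. By the Schl\"afli formula
the form is the differential of
$\pi A(s)+2\eps_1\eps_2\eps_3\eps_4\,\mathrm{vol}(s')$.

The set $\det G=0$ is a smooth hypersurface, because
$\partial\det G/\partial g_{12}=2c_{12}\neq0$ on it. A continuous 1-form which is
locally exact off a smooth hypersurface is locally exact: flatten the hypersurface
and integrate around coordinate rectangles. As $AS(s)$ is convex, the form has a
primitive. The proof of Lemma \ref{lm:volume} shows that any primitive is constant
on the Euclidean simplices, so it can be normalized to vanish there.

\end{document}
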